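\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,slashed}
\usepackage{a4wide}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\dvol}{\operatorname{dvol}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\OO}{\operatorname{O}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\del}{\widehat{\slashed{\partial}}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title[Bivectors, scalar curvature and Dirac operators]
{Bivectors, scalar curvature and Dirac operators for singular metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give simpler proofs of Lott's theorems on the scalar curvature distribution and the
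Lichnerowicz integrand of a singular Riemannian metric. They rest on the commutator of two skew matrices
and the Clifford product of two bivectors. We also give a short proof of his Fredholm theorem for surfaces.
\end{abstract}


\maketitle

\section{Introduction} \label{sect1}

Scalar curvature is linear in the second derivatives of the metric and quadratic in the first derivatives.
When the metric is singular, one derivative can be moved onto a test function. The problem is then to decide
which of the remaining expressions have to be integrable.

All of them are integrable if the metric and its inverse are bounded and the first derivatives are square
integrable, as in \cite{GT,LL}. This class misses the two dimensional cones.
Lott \cite{Lott} found weaker conditions, which take cancellations into account and do admit such cones.
He obtained one list of conditions from the formula for the scalar curvature $R$ in an orthonormal frame.
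He obtained a longer list from the Lichnerowicz integrand
\begin{equation} \label{1.1}
L(\eta,\psi) = \langle D\eta, D\psi \rangle - \langle \nabla \eta, \nabla \psi \rangle,
\end{equation}
where $D$ is the Dirac operator and $\eta, \psi$ are compactly supported spinor fields. For a smooth metric, the integral
of $L(\eta,\psi)$ is $\frac14 \int_M \langle \eta, \psi \rangle R \dvol_g$.
The purpose of this paper is to derive both lists with very little computation.

To state the results, let $g$ be a possibly singular metric on a smooth $n$-manifold $M$, in the sense recalled in
Section \ref{sect2}. A local gauge provides an orthonormal frame $e_a = e_a^\mu \partial_\mu$ and connection
forms $\omega_{ab} = \omega_{ab\mu} dx^\mu$. Put $\omega_{abc} = e_c^\mu \omega_{ab\mu}$. Repeated indices are
summed, and $\Alt$ is antisymmetrization in the free Latin indices. The expressions in Lott's lists are
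\begin{align} \label{1.2}
\Sigma^{\mu\nu}_{ab} & = e_a^\mu e_b^\nu - e_b^\mu e_a^\nu, \\
X^\mu & = \Sigma^{\mu\nu}_{ab} \, \omega_{ab\nu}, \notag \\
Y^\mu_{ab} & = - e_a^\mu \omega_{brr} + e_b^\mu \omega_{arr} + e_r^\mu \omega_{rab} - e_r^\mu \omega_{rba}, \notag \\
Q & = e_a^\mu e_b^\nu (\omega_{ac\mu} \omega_{cb\nu} - \omega_{ac\nu} \omega_{cb\mu}), \notag \\
Z^\mu_{abcd} & = \Alt (e_a^\mu \omega_{cdb}), \notag \\
W_{abcd} & = \Alt (\omega_{arr} \omega_{cdb} - \omega_{cdr} \omega_{rba} + \omega_{arc} \omega_{rbd}). \notag
\end{align}
Their integrability is always understood with respect to $\dvol_g$.
For a smooth frame one has $R = \operatorname{div} X - Q$, which suggests the definition
\begin{equation} \label{1.3}
\int f \, dR = - \int \left( X^\mu \partial_\mu f + Q f \right) \dvol_g.
\end{equation}

\begin{theorem} \label{thm1}
Suppose that $\Sigma$, $X$, $Y$ and $Q$ are locally integrable in a family of gauges covering $M$.
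Then they are locally integrable in every gauge, and (\ref{1.3}) defines a scalar curvature distribution $dR$ in
every gauge, hence on $M$ by a partition of unity. It equals $R \dvol_g$ on any open set where the frames are smooth.

Conversely, if $X$ and $Q$ are locally integrable in every gauge then so are $\Sigma$ and $Y$.
\end{theorem}

The first paragraph is \cite[Theorem 1]{Lott}, in the sense in which it is proved there. The converse explains
why $\Sigma$ and $Y$ appear in the hypotheses although they are absent from (\ref{1.3}).
One could also ask that the distribution itself be independent of the gauge. This is not checked in
\cite{Lott}, and it can fail in the generality considered there (Example \ref{ex2}).
Proposition \ref{prop2} says exactly when it holds.

\begin{theorem}[{\cite[Theorem 2]{Lott}}] \label{thm2}
Let $M$ be spin, with spinor bundle $SM$. Then $L(\eta,\psi)$ is integrable for all
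$\eta, \psi \in C^\infty_c(SM)$ if and only if $\Sigma$, $X$, $Y$, $Q$, $Z$ and $W$ are locally integrable.
\end{theorem}

Both proofs start by viewing $\Sigma^{\mu\nu}$ and $\omega_\mu$ as skew matrices and recognizing $Y^\mu$ as the
commutator $[\Sigma^{\mu\nu}, \omega_\nu]$. Theorem \ref{thm1} then follows from the invariance of the inner
product on $\so(n)$. The difficulty in Theorem \ref{thm2} is a Clifford product of three bivectors, which is handled
in \cite[(4.10)--(4.13)]{Lott} by a computer generated expansion with 51 terms. We replace that expansion by the
one-line identity (\ref{4.4}), after which only products of two bivectors occur. The three terms of $W$ can then be read
off from the definitions.

Several ingredients are not new. The formula $R = \operatorname{div} X - Q$ underlies M{\o}ller's tetrad
Lagrangian \cite{Moller}. For smooth frames it is well known that a gauge transformation changes $Q$ by a
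divergence; see, for example, \cite{FF}. The relation with quadratic spinor expressions was studied by Nester,
Tung and Zhytnikov \cite{NTZ,TN}. The reduction of Theorem \ref{thm2} to three matrix coefficients is
Lott's \cite{Lott2016,Lott}. Recently LeFloch \cite[Section 2]{LeFloch} used (\ref{1.3}), and proved its
invariance, for three dimensional $H^1_{loc}$-metrics that are locally bounded with locally bounded inverse.

The other main result of \cite{Lott} concerns Dirac operators on surfaces. Let $(M,g_0)$ be a smooth closed spin surface
with Dirac operator $D_0$, and let $K^{\frac12}$ be the square root of the canonical bundle given by the spin
structure. Let $g = e^{2\sigma} g_0$, where $e^{2\sigma}$ and $e^{-\sigma}$ lie in $L^1(M,\dvol_{g_0})$.
Conjugation by $e^{\sigma/2}$ formally turns the Dirac operator of $g$ into $\widehat D = e^{-\sigma} D_0$, acting in
${\mathcal H} = L^2(SM, e^\sigma \dvol_{g_0})$. Write $\del_{\pm,max}$ for the two chiral parts of its maximal
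closed extension.

\begin{theorem} \label{thm3}
The operators $\del_{\pm,max}$ are Fredholm of index zero, and
\begin{align*}
\Ker(\del_{+,max}) & = \Ker(\del_{-,max}^*) \cong \HH^0(M,K^{\frac12}), \\
\Ker(\del_{-,max}) & = \Ker(\del_{+,max}^*) \cong \HH^1(M,K^{\frac12}).
\end{align*}
Moreover, $\widehat D$ is essentially self-adjoint on $C^\infty(SM)$.
\end{theorem}

Apart from the last sentence, this is \cite[Theorem 3]{Lott}. The proof there treats the kernel, the kernel of the
adjoint and the range separately. We write down an inverse modulo finite rank, using the same critical exponent.
Weighted Dirac operators were inverted in a similar way by Qiu and Wu \cite[Section 2]{QW}, for weights in $L^p$ with
$p>n$; here $p=n=2$. Eigenvalue problems with irregular conformal factors are studied in \cite{Ammann,Martynyuk}.
We do not revisit the vanishing theorem or the result on harmonic coordinates in \cite{Lott}.

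Section \ref{sect2} contains the conventions and the linear algebra. Theorems \ref{thm1}, \ref{thm2} and
\ref{thm3} are proved in Sections \ref{sect3}, \ref{sect4} and \ref{sect5}, respectively. These three sections can be
read independently.

\section{Background} \label{sect2}

This section fixes the meaning of a singular metric and records three elementary lemmas.

As in \cite{Lott}, we fix a smooth principal $\OO(n)$-bundle isomorphic to a reduction of the frame bundle of $M$.
A {\em gauge} is a smooth local section of it. A singular metric is given by a measurable soldering form.
In a gauge this is a coframe $\{\tau^a\}$, defined almost everywhere, with dual frame $\{e_a\}$.
Off a closed null set, the $\tau^a$ are assumed to have weak first derivatives that are functions. There
the equations $d\tau^a + \omega_{ab} \wedge \tau^b = 0$ and $\omega_{ab} = - \omega_{ba}$ determine
$\omega$ almost everywhere. A change of gauge is a smooth $\OO(n)$-valued function $G$, acting by
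\begin{equation} \label{2.1}
\overline e_b = e_a G_{ab}, \qquad
\overline\omega_\mu = G^{-1} (\omega_\mu + \theta_\mu) G, \qquad
\theta_\mu = (\partial_\mu G) G^{-1}.
\end{equation}
In a fixed gauge the expressions (\ref{1.2}) are tensorial in their Greek indices. Hence neither their local
integrability nor (\ref{1.3}) depends on the coordinates.

For $\alpha, \beta \in \so(n)$, put $\alpha \cdot \beta = \alpha_{ab} \beta_{ab}$. This inner product is invariant under
conjugation by $\OO(n)$, so $[\alpha,\beta] \cdot \zeta = \alpha \cdot [\beta,\zeta]$. We regard
$\omega_\mu$, $Y^\mu$ and $\Sigma^{\mu\nu} = - \Sigma^{\nu\mu}$ as $\so(n)$-valued.

\begin{lemma} \label{lem1}
We have
\begin{equation} \label{2.2}
X^\mu = \Sigma^{\mu\nu} \cdot \omega_\nu, \qquad
Y^\mu = [\Sigma^{\mu\nu}, \omega_\nu], \qquad
Q = \tfrac12 \Sigma^{\mu\nu} \cdot [\omega_\mu, \omega_\nu].
\end{equation}
Consequently $Y^\mu \cdot \theta_\mu = - \Sigma^{\mu\nu} \cdot [\theta_\mu, \omega_\nu]$ for any
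$\so(n)$-valued $1$-form $\theta$. In particular, $Y^\mu \cdot \omega_\mu = -2Q$.
\end{lemma}
\begin{proof}
The formulas for $X$ and $Q$ restate their definitions. The $(a,b)$ entry of $\Sigma^{\mu\nu} \omega_\nu$ is
$- e_a^\mu \omega_{brr} - e_r^\mu \omega_{rba}$. Subtracting the transposed matrix, which is
$\omega_\nu \Sigma^{\mu\nu}$, gives $Y^\mu_{ab}$. The remaining statements follow from the invariance of the inner product.
\end{proof}

Let $\gamma^1, \ldots, \gamma^n$ be the Hermitian Clifford matrices, with $\{\gamma^a, \gamma^b\} = 2\delta^{ab}$;
braces denote the anticommutator. For a tensor $T$ with $k$ Latin indices, put
\[
\gamma(T) = \sum_{a_1, \ldots, a_k \text{ distinct}} T_{a_1 \ldots a_k} \gamma^{a_1} \cdots \gamma^{a_k}.
\]
Then $\gamma(T) = \gamma(\Alt T)$. A {\em bivector} is a matrix $\gamma(\alpha)$ with $\alpha \in \so(n)$.
Bivectors are skew-Hermitian.

\begin{lemma} \label{lem2}
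For $\alpha, \beta \in \so(n)$,
\begin{equation} \label{2.3}
\gamma(\alpha) \gamma(\beta) = - 2\, \alpha \cdot \beta + 2 \gamma([\alpha,\beta]) + \gamma(\alpha \otimes \beta).
\end{equation}
Hence
\begin{equation} \label{2.4}
[\gamma(\alpha), \gamma(\beta)] = 4 \gamma([\alpha,\beta]), \qquad
\{\gamma(\alpha), \gamma(\beta)\} = - 4\, \alpha \cdot \beta + 2 \gamma(\alpha \otimes \beta).
\end{equation}
\end{lemma}
\begin{proof}
Let $E_{ij} \in \so(n)$ have $(i,j)$ entry $1$, $(j,i)$ entry $-1$ and all other entries zero, so that
$\gamma(E_{ij}) = 2\gamma^i \gamma^j$. By bilinearity and relabeling, it is enough to take $\alpha = E_{12}$ and
$\beta = E_{12}$, $E_{23}$ or $E_{34}$. Both sides of (\ref{2.3}) are then $-4$, $4\gamma^1\gamma^3$ or
$4\gamma^1\gamma^2\gamma^3\gamma^4$, respectively. Taking antisymmetric and symmetric parts gives (\ref{2.4}).
\end{proof}

\begin{lemma} \label{lem3}
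Let $T_0$, $T_2$ and $T_4$ be measurable alternating tensors of degrees $0$, $2$ and $4$. Then
$T_0 + \gamma(T_2) + \gamma(T_4)$ is locally integrable if and only if each $T_k$ is.
\end{lemma}
\begin{proof}
A nonempty product of an even number of distinct $\gamma^a$ anticommutes with its first factor, so it has trace zero.
The monomials $\gamma^{a_1} \cdots \gamma^{a_k}$, with $k$ even and $a_1 < \ldots < a_k$, are therefore
orthogonal for the trace inner product. In particular they are linearly independent.
\end{proof}

\section{Scalar curvature distribution} \label{sect3}

We derive the divergence form of the scalar curvature and prove Theorem \ref{thm1}.
Afterwards we determine how $dR$ depends on the gauge.

For a smooth frame, the definition of the scalar curvature reads
\begin{equation} \label{3.1}
R = \tfrac12 \Sigma^{\mu\nu} \cdot \left( \partial_\mu \omega_\nu - \partial_\nu \omega_\mu +
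[\omega_\mu, \omega_\nu] \right) = \Sigma^{\mu\nu} \cdot \partial_\mu \omega_\nu + Q.
\end{equation}

\begin{proposition} \label{prop1}
For a smooth frame, $\nabla_\mu \Sigma^{\mu\nu} = - Y^\nu$ and $R = \operatorname{div} X - Q$.
\end{proposition}
\begin{proof}
Here $\nabla$ acts on each tensor field $\Sigma_{ab} = e_a \otimes e_b - e_b \otimes e_a$ separately.
From $\nabla_\lambda e_b = \omega_{ab\lambda} e_a$ we get
$\nabla_\lambda \Sigma^{\mu\nu} = [\Sigma^{\mu\nu}, \omega_\lambda]$. Contracting $\lambda$ with $\mu$ gives the first
claim. As $\Sigma^{\mu\nu}$ is skew in $\mu,\nu$ and the Christoffel symbols are symmetric, it follows that
\[
\operatorname{div} X = - Y^\nu \cdot \omega_\nu + \Sigma^{\mu\nu} \cdot \partial_\mu \omega_\nu = 2Q + (R - Q). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By (\ref{2.1}) and Lemma \ref{lem1}, a change of gauge has the effect
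\begin{align} \label{3.2}
\overline\Sigma^{\mu\nu} & = G^{-1} \Sigma^{\mu\nu} G, &
\overline Y^\mu & = G^{-1} \left( Y^\mu + [\Sigma^{\mu\nu}, \theta_\nu] \right) G, \\
\overline X^\mu & = X^\mu + \Sigma^{\mu\nu} \cdot \theta_\nu, &
\overline Q & = Q - Y^\mu \cdot \theta_\mu + \tfrac12 \Sigma^{\mu\nu} \cdot [\theta_\mu, \theta_\nu]. \notag
\end{align}
This is linear in $(\Sigma, X, Y, Q)$ with smooth coefficients, so local integrability passes to every gauge.
The right-hand side of (\ref{1.3}) is then bounded by a constant times $\|f\|_{C^1}$, for $f$ supported in a fixed
compact subset of the domain of the gauge. Thus it is a distribution. Given a locally finite cover by gauges, with
distributions $dR_i$ and a subordinate partition of unity $\{\chi_i\}$, we obtain the distribution
$dR = \sum_i \chi_i \, dR_i$ on $M$. It equals $R \dvol_g$ where the frames are smooth, by Proposition \ref{prop1}.

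For the converse, take $G = \exp(x^\lambda \xi)$ with $\xi \in \so(n)$ constant. Then $\theta = \xi \, dx^\lambda$, so
$\overline X^\mu - X^\mu = \Sigma^{\mu\lambda} \cdot \xi$ and $\overline Q - Q = - Y^\lambda \cdot \xi$.
These are locally integrable for all $\lambda$ and $\xi$.
\end{proof}

The rest of this section is not needed for the theorems. Under the hypotheses of Theorem \ref{thm1}, we can form
the $\so(n)$-valued distributions
\[
{\mathcal T}^\nu = \partial_\mu \left( \sqrt{|g|} \, \Sigma^{\mu\nu} \right) + \sqrt{|g|} \, Y^\nu
\]
in a coordinate chart, where $|g| = \det(g_{\mu\nu})$. For a smooth frame they vanish, by Proposition \ref{prop1}.

\begin{proposition} \label{prop2}
Under a change of gauge, $\overline{dR} - dR = \theta_\nu \cdot {\mathcal T}^\nu$. The distribution
(\ref{1.3}) is the same in all gauges on the chart if and only if ${\mathcal T} = 0$.
\end{proposition}
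\begin{proof}
Since $\partial_\mu \theta_\nu - \partial_\nu \theta_\mu = [\theta_\mu, \theta_\nu]$, the last term of $\overline Q$ in
(\ref{3.2}) equals $\Sigma^{\mu\nu} \cdot \partial_\mu \theta_\nu$. Hence
\[
\int f \, (\overline{dR} - dR) =
\int \left( - \Sigma^{\mu\nu} \cdot \partial_\mu (f \theta_\nu) + Y^\nu \cdot f \theta_\nu \right) \dvol_g,
\]
which is the first claim. For $G = \exp(x^\lambda \xi)$ the difference is $\xi \cdot {\mathcal T}^\lambda$,
and the second claim follows.
\end{proof}

\begin{example} \label{ex1}
If $n=2$ and the frame is positively oriented almost everywhere then $\sqrt{|g|} \, \Sigma$ is constant, while $Y = 0$
because $\so(2)$ is abelian. Hence ${\mathcal T} = 0$.

In any dimension, suppose that the frame and the coframe lie in $L^\infty_{loc} \cap W^{1,1}_{loc}$ on the whole chart.
The chain rule expresses ${\mathcal T}$ as the same function of the frame and its first derivatives as in the smooth
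case, so again ${\mathcal T} = 0$. This covers Lipschitz metrics, and cones with smooth spherical links in their
usual biLipschitz coordinates.
\end{example}

\begin{example} \label{ex2}
On $\R^3$ let $\tau^a = h \, dx^a$, where $h = 1$ for $x^1 < 0$ and $h = 2$ for $x^1 > 0$.
Off the closed null set $\{x^1 = 0\}$ the coframe is smooth and $\omega = 0$. All of the expressions (\ref{1.2}) are
bounded, and $dR = 0$ in this gauge. However, ${\mathcal T}^2_{12} = \partial_1 h = \delta(x^1)$. The change of gauge
$G = \exp(x^2 E_{12})$ therefore gives $\overline{dR} = 2\delta(x^1)$.
\end{example}

\section{The Lichnerowicz integrand} \label{sect4}

We express $L$ through three matrix coefficients, decompose them by degree, and deduce Theorem \ref{thm2}.

Let $M$ be spin. We work in a coordinate chart, with a gauge lifted to the spin structure. Put
\[
\Omega_\mu = \tfrac14 \gamma(\omega_\mu), \qquad A^{\mu\nu} = \tfrac12 \gamma(\Sigma^{\mu\nu}), \qquad
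B^\mu = A^{\mu\nu} \Omega_\nu, \qquad C = \Omega_\mu A^{\mu\nu} \Omega_\nu.
\]
On spinors, $\nabla_\mu = \partial_\mu + \Omega_\mu$ and $D = - \sqrt{-1} \gamma^a e_a^\mu \nabla_\mu$.
The diagonal terms of $\langle D\eta, D\psi \rangle$ add up to $\langle \nabla\eta, \nabla\psi \rangle$, so
$L(\eta,\psi) = \langle \nabla_\mu \eta, A^{\mu\nu} \nabla_\nu \psi \rangle$ almost everywhere. As
$\Omega_\mu^* = - \Omega_\mu$ and $(A^{\mu\nu})^* = - A^{\mu\nu} = A^{\nu\mu}$, this becomes
\begin{equation} \label{4.1}
L(\eta,\psi) = \langle \partial_\mu \eta, A^{\mu\nu} \partial_\nu \psi \rangle +
\langle \partial_\mu \eta, B^\mu \psi \rangle + \langle B^\mu \eta, \partial_\mu \psi \rangle -
\langle \eta, C \psi \rangle.
\end{equation}

\begin{proposition} \label{prop3}
We have
\begin{align}
4 B^\mu & = - X^\mu + \gamma(Y^\mu) + \gamma(Z^\mu), \label{4.2} \\
4 C & = Q + \gamma(W). \label{4.3}
\end{align}
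\end{proposition}
\begin{proof}
The tensor $\Sigma^{\mu\nu} \otimes \omega_\nu$ has components $e_a^\mu \omega_{cdb} - e_b^\mu \omega_{cda}$, so
its antisymmetrization is $2Z^\mu$. Equation (\ref{4.2}) now follows from (\ref{2.2}) and (\ref{2.3}).

For $C$ we use the identity
\begin{equation} \label{4.4}
2 \, \Omega_\mu A^{\mu\nu} \Omega_\nu = \left\{ [\Omega_\mu, A^{\mu\nu}], \Omega_\nu \right\} +
\tfrac12 \left\{ [\Omega_\mu, \Omega_\nu], A^{\mu\nu} \right\}.
\end{equation}
To check it, expand the first anticommutator as
\[
\Omega_\mu A^{\mu\nu} \Omega_\nu - \Omega_\nu A^{\mu\nu} \Omega_\mu
- A^{\mu\nu} \Omega_\mu \Omega_\nu + \Omega_\nu \Omega_\mu A^{\mu\nu}.
\]
Since $A^{\mu\nu} = - A^{\nu\mu}$, the first two terms give the left-hand side of (\ref{4.4}), and the last two
give $- \frac12 \{ [\Omega_\mu, \Omega_\nu], A^{\mu\nu} \}$.

By (\ref{2.2}) and (\ref{2.4}), the commutators in (\ref{4.4}) are the bivectors
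$[\Omega_\mu, A^{\mu\nu}] = \frac12 \gamma(Y^\nu)$ and
$[\Omega_\mu, \Omega_\nu] = \frac14 \gamma([\omega_\mu, \omega_\nu])$.
The anticommutator formula in (\ref{2.4}) then gives
\[
4C = - Y^\nu \cdot \omega_\nu - \tfrac12 [\omega_\mu, \omega_\nu] \cdot \Sigma^{\mu\nu} +
\tfrac12 \gamma \left( Y^\nu \otimes \omega_\nu + \tfrac12 [\omega_\mu, \omega_\nu] \otimes \Sigma^{\mu\nu} \right).
\]
The scalar term is $2Q - Q = Q$, by Lemma \ref{lem1}. Directly from (\ref{1.2}),
\begin{align*}
Y^\nu_{ab} \, \omega_{cd\nu} & = \left( \omega_{arr} \omega_{cdb} - \omega_{cdr} \omega_{rba} \right) - (a \leftrightarrow b), \\
\tfrac12 [\omega_\mu, \omega_\nu]_{ab} \, \Sigma^{\mu\nu}_{cd} & = \omega_{arc} \omega_{rbd} - (a \leftrightarrow b).
\end{align*}
The sum of these two tensors has antisymmetrization $2W$. This proves (\ref{4.3}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Proposition \ref{prop3} and Lemma \ref{lem3}, the six expressions (\ref{1.2}) are locally integrable if and only if
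$A$, $B$ and $C$ are. In that case (\ref{4.1}) shows that $L(\eta,\psi)$ is integrable for all
$\eta, \psi \in C^\infty_c(SM)$.

Conversely, suppose that $L(\eta,\psi)$ is integrable for all such $\eta$ and $\psi$. Using cutoff functions, it is
locally integrable for all smooth spinor fields on the chart. For constant spinors $u$ and $v$, equation (\ref{4.1}) gives
\begin{align*}
L(u,v) & = - \langle u, Cv \rangle, \\
L(x^\mu u, v) & = \langle u, B^\mu v \rangle - x^\mu \langle u, Cv \rangle, \\
L(x^\mu u, x^\nu v) & = \langle u, A^{\mu\nu} v \rangle + x^\nu \langle u, B^\mu v \rangle +
x^\mu \langle B^\nu u, v \rangle - x^\mu x^\nu \langle u, Cv \rangle.
\end{align*}
These show in turn that $C$, $B$ and $A$ are locally integrable.
\end{proof}

\begin{remark} \label{rem1}
The scalar parts of $B$ and $C$ contribute $- \frac14 (X^\mu \partial_\mu f + Qf)$ to (\ref{4.1}), where
$f = \langle \eta, \psi \rangle$. This is one quarter of the integrand defining $dR$.
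Theorem \ref{thm2} does not assert that the other parts integrate to zero. If they do so in every gauge then
$dR$ is gauge independent, because $L$ is. So the equality
$\int_M L(\eta,\psi) \dvol_g = \frac14 \int_M \langle \eta, \psi \rangle \, dR$ of \cite[Proposition 4]{Lott}
needs an assumption that excludes Example \ref{ex2}.
\end{remark}

\section{Dirac operators on surfaces} \label{sect5}

We invert $\widehat D$ modulo an operator of finite rank, and deduce Theorem \ref{thm3}.

Put $w = e^\sigma$. Lebesgue spaces of spinors, and the $L^2$-Sobolev spaces $L^2_s$ of order $s$, now refer to $g_0$.
Our hypotheses say that $w \in L^2$ and $w^{-1} \in L^1$. We use three standard facts, none of which involves $w$.
\begin{enumerate}
\item The distributional kernel of $D_0$ is finite dimensional and consists of smooth spinors. Let $\Pi$ be the
$L^2$-orthogonal projection onto it, extended to distributions. Then $D_0 + \Pi$ is formally self-adjoint, is bijective
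on distributions, and is an isomorphism $L^2_{s+1} \to L^2_s$ for each $s \in \R$ \cite[Section III.5]{LM}.
\item In two dimensions there is a continuous embedding $L^2_{1/2} \subset L^4$ \cite[Theorem 1.38]{BCD}.
\item The kernels of $D_0$ on positive and negative spinors are isomorphic to $\HH^0(M,K^{\frac12})$ and
$\HH^1(M,K^{\frac12})$, respectively \cite[Section 2]{Hitchin}. By Serre duality they have the same dimension.
\end{enumerate}

The Cauchy--Schwarz inequality gives
\[
\|\psi\|_{L^1}^2 \le \|w^{-1}\|_{L^1} \|\psi\|_{\mathcal H}^2, \qquad
\|\psi\|_{\mathcal H}^2 \le \|w\|_{L^2} \|\psi\|_{L^4}^2,
\]
so there are continuous inclusions $L^2_{1/2} \subset {\mathcal H} \subset L^1$. It also gives
$w {\mathcal H} \subset L^1$. Let $\iota : L^2_{1/2} \to {\mathcal H}$ be the inclusion. Its adjoint
$\iota^* : {\mathcal H} \to L^2_{-1/2}$ is multiplication by $w$, as one sees by pairing with smooth spinors.
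Since $\iota^*$ is injective, $C^\infty(SM)$ is dense in ${\mathcal H}$. Since $w^{-1} \in L^1$, we have
$w^{-1} C^\infty(SM) \subset {\mathcal H}$.

The maximal extension is defined by saying that $\psi \in \Dom(\widehat D_{max})$ and $\widehat D_{max} \psi = \rho$
when $\psi, \rho \in {\mathcal H}$ and $D_0 \psi = w \rho$ as distributions. Equivalently, $\widehat D_{max}$ is the
adjoint in ${\mathcal H}$ of the operator $\widehat D$ with domain $C^\infty(SM)$.

\begin{proposition} \label{prop4}
$\widehat D_{max}$ is self-adjoint and Fredholm.
\end{proposition}
\begin{proof}
Put
\[
J = \iota \, (D_0 + \Pi)^{-1} \iota^*, \qquad F = w^{-1} \Pi.
\]
By (1), $J$ is a bounded self-adjoint operator on ${\mathcal H}$. The finite rank operator $F$ is bounded on
${\mathcal H}$ because ${\mathcal H} \subset L^1$. It is self-adjoint because
$\langle F\eta, \psi \rangle_{\mathcal H} = \langle \Pi\eta, \Pi\psi \rangle_{L^2}$.

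For $\psi, \rho \in {\mathcal H}$, the equation $\psi = J\rho$ is equivalent to $(D_0 + \Pi)\psi = w\rho$, that is, to
$D_0 \psi = w(\rho - F\psi)$. Thus $J$ is a two-sided inverse of $\widehat D_{max} + F$.
It follows that $\widehat D_{max} = J^{-1} - F$ is self-adjoint. It is Fredholm because $J$ maps ${\mathcal H}$
bijectively onto its domain and $\widehat D_{max} J = I - FJ$, with $FJ$ of finite rank.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
The domain of $\widehat D_{max}$ splits according to chirality, and the operator exchanges the two chiralities.
By Proposition \ref{prop4}, its two parts are Fredholm and satisfy $\del_{\pm,max}^* = \del_{\mp,max}$.
By (1), $\Ker(\widehat D_{max}) = \Ker(D_0)$. The statements about the kernels and the index now follow from (3).
Finally, the closure of $\widehat D$ is $\widehat D^{**} = \widehat D_{max}^* = \widehat D_{max}$.
\end{proof}

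\begin{remark} \label{rem2}
The description of the maximal domain in \cite[Section 7]{Lott} includes the further condition
$D_0 \psi \in L^2_{loc}$, and the resulting operator is noted there to be closable. It lies between $\widehat D$ and
$\widehat D_{max}$, so its closure is $\widehat D_{max}$, and it has the same kernel and the same adjoint.
The Fredholm property is understood for this closure. In addition, the two self-adjoint operators
$\del_{\pm,max} + \del_{\pm,max}^*$ constructed in \cite{Lott} always coincide.
\end{remark}

\end{document}
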